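# On the complete spectrum of the 2D Dirac oscillator with arbitrary Cornell vector and scalar potentials in the cosmic string spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-dimensional Dirac oscillator around a cosmic string is studied with vector and scalar potentials of linear plus Coulomb form. This model was previously solved only for isolated states, at special frequencies, and under spin or pseudospin symmetry. We remove all three restrictions. We obtain an exact quantum condition and a quantization rule with logarithmic error, uniform in energy and angular momentum. We then determine the nature of the spectrum for all couplings. There are five regimes, ranging from discrete through dense pure point to absolutely continuous, and one of them has an explicit mobility edge. The symmetry limits lie on the boundary of the discrete regime: their bound states are complete at every frequency, but their energies are dense in a half-line. We compute the level densities and show that the frequencies admitting a polynomial state are themselves dense.

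## 1 Introduction

A potential can enter the Dirac equation as the time component $V$ of a four-vector or as an addition $S$ to the mass. A growing scalar potential confines both particles and antiparticles, whereas a growing vector potential confines one of them and expels the other. The balanced choices $S=V$ and $S=-V$ give the spin and pseudospin symmetries of hadronic and nuclear physics [1]. A third kind of interaction, a linear nonminimal coupling, defines the Dirac oscillator [2].

Lima, Andrade, Castro, Filgueiras and Silva [3] combined these interactions in the spacetime of a cosmic string, taking Cornell (linear plus Coulomb) potentials. For $S=\pm V$ they reduced the problem to the biconfluent Heun equation and truncated its series. With both Cornell terms present, this gave the states of degree $n=0$, at a frequency fixed by the angular momentum and only for couplings of opposite signs. Polynomial states of related Dirac systems appear in Refs. [4,5].

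Truncation is known to be unnecessary for binding. Myrheim, Halvorsen and Verçin [6] showed this for a radial Schrödinger equation. Amore and Fernández [7,8] located the polynomial solutions on continuous eigenvalue curves, which they computed variationally. These studies treat one angular momentum at a time.

Rigorous results exist for neighbouring models. Without the oscillator, the spectrum is discrete when $S$ dominates and absolutely continuous when $V$ dominates, and it has an absolutely continuous half-line when $S=V$ [9,10]. For a massless particle in a magnetic field with $S=0$, each partial wave deconfines when $V$ overtakes the magnetic vector potential [10–13]. For a uniform field, Mehringer and Stockmeyer [12] proved that the eigenvalues are dense if $V$ grows like a power of $r$ below $1/2$. Their criterion does not reach linear potentials. Dense point spectrum from superposed partial waves goes back to Miller and Simon [14], and Schmidt [15] related it to level counting at large angular momentum in periodic Dirac systems.

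In this work we analyze the model of Ref. [3] for every frequency and with independent $V$ and $S$. The main result is the classification in Table 1. Its first and last rows, and the spectral type of a single partial wave, extend the results just quoted by standard methods. To our knowledge, the following are new:

- the dense point spectrum in the three middle rows, with the level densities (25) and (26);
- the uniform quantization rule (19) and the counting law (28);
- the density of the frequencies that admit polynomial states.

Section 2 sets up the radial equation. Section 3 derives the quantum condition, and Sec. 4 determines the spectrum of the full Hamiltonian. Section 5 treats the symmetry limits and other particular cases, and Sec. 6 concludes. We set $\hbar=c=1$ and write $x_+=\max(x,0)$.

## 2 The equation of motion

The background is
$$ds^2=dt^2-dr^2-\alpha^2r^2d\varphi^2-dz^2,\qquad 0<\alpha\le1, \tag{1}$$
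and the motion is planar. The potentials are
$$V=ar+\frac ur,\qquad S=br+\frac wr, \tag{2}$$
with arbitrary real coefficients, called $\eta_{L_1},\eta_{C_1},\eta_{L_2},\eta_{C_2}$ in Ref. [3]. Put $\varpi=M\omega>0$ and fix the spin label $s=\pm1$.

For a spinor with components $r^{-1/2}F e^{im\varphi}$ and $ir^{-1/2}Ge^{i(m+s)\varphi}$, the pair $\Psi=(F,G)^T$ obeys $h_\kappa\Psi=E\Psi$ in $L^2((0,\infty);\mathbb C^2)$, where
$$h_\kappa=i\sigma^2\frac d{dr}+\sigma^1W+\sigma^3\mu+V, \tag{3}$$
$$W=\frac\kappa r-\varpi r,\qquad \mu=M+S,\qquad \kappa=\frac{sm+1/2}{\alpha},\quad m\in\mathbb Z. \tag{4}$$
This is the radial system of Ref. [3] with $sJ_\alpha^\pm=\kappa\mp\frac12$. The expression printed there for $J^-_\alpha$ has the opposite sign in its spin-connection term. The sign used here is the one that makes the operator symmetric.

The exponents at the origin are $\pm\gamma$, with $\gamma^2=\kappa^2+w^2-u^2$. We call the channel $\kappa$ *regular* if $\gamma^2\ge\frac14$. Then $h_\kappa$ is essentially self-adjoint [16]. In the finitely many remaining *exceptional* channels we fix any self-adjoint boundary condition at the origin. The full Hamiltonian is $H=\bigoplus_\kappa h_\kappa$.

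We regard $M$ as a real parameter independent of $\varpi$. Conjugation by $\sigma^3$ shows that the reflection $(M,V,S)\to(-M,-V,-S)$ reverses the spectrum. We shall use
$$\Omega=\sqrt{b^2+\varpi^2},\qquad \beta=aE+bM,\qquad E_c=-\frac{bM}{a}\quad(a\ne0). \tag{5}$$
Positive constants $c,C$ may change from line to line. They depend on the parameters of the model, but not on $r$, $\kappa$ or $E$ within the stated ranges.

## 3 The quantum condition for an arbitrary frequency

In this section we replace the truncation of a series by a condition on the angle of the spinor. The tools are those of Prüfer's oscillation theory [16].

### 3.1 The barriers at the origin and at infinity

Write $\mu+iW=Re^{i\tau}$, with $R\ge0$ and with $-\pi<\tau<0$ at large $r$. Then
$$\tau'=\frac{\mu W'-W\mu'}{R^2}=-\frac{\varpi Mr^2+2(\kappa b+\varpi w)r+\kappa M}{r^2R^2}. \tag{6}$$
The function $W$ has at most one zero. If $R$ also vanishes there, we let $\tau$ jump by $\pi$. Since $\tau'$ changes sign at most twice,
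$$|\tau|\le2\pi,\qquad \int_0^\infty|\tau'|\,dr\le4\pi,\qquad R|\tau'|\le C\Big(1+\frac{|\kappa|}{r^2}\Big). \tag{7}$$

Let $\theta$ be the polar angle of a real solution $(F,G)$. Rotating the solution by $-\tau/2$ gives a vector $y$ with angle $\psi=\theta-\tau/2$, which satisfies
$$y_1'=-(Q+R)y_2,\qquad y_2'=(Q-R)y_1,\qquad Q=E-V-\tfrac12\tau'. \tag{8}$$
With $D=R-|Q|$, it follows that
$$\psi'=Q-R\cos2\psi,\qquad (y_1y_2)'\le-D|y|^2. \tag{9}$$
We call an interval with $D>0$ a *barrier*. The rotated form of $h_\kappa-E$ is $i\sigma^2\partial_r+\sigma^3R-Q$. Hence a test spinor supported in a barrier obeys
$$\operatorname{Re}\langle\sigma^3y,(h_\kappa-E)y\rangle\ge\int D|y|^2dr. \tag{10}$$

Set $\Lambda=2+|\kappa|+|E|$. In the regular channels, $\sqrt{\kappa^2+w^2}-|u|\ge c|\kappa|$. For $r\le c$, Eq. (6) gives $|\tau'|\le C$, so that $D\ge c|\kappa|/r-|E|-C$. For $r\ge C\Lambda$, in any channel, expansion of $R$ gives
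$$D=\Omega r+\frac{bM}{\Omega}-|E-ar|+O(|\kappa|/r). \tag{11}$$
If $|a|=\Omega$, this equals $\beta/\Omega+O(|\kappa|/r)$.

We therefore call $E$ *confining* if $|a|<\Omega$, or if $|a|=\Omega$ and $\beta>0$. In the second case our constants may also depend on a positive lower bound for $\beta$. For confining $E$ in a regular channel,
$$D\ge c\quad\text{for}\quad r\le r_1=c/\Lambda\quad\text{and for}\quad r\ge r_2=C\Lambda . \tag{12}$$

The essential spectrum depends only on neighbourhoods of the endpoints, and the limit-circle origin of an exceptional channel contributes none [16]. Equation (10) thus shows that **every $h_\kappa$ has only discrete spectrum at confining energies.**

### 3.2 The exact condition

In the rest of this section the channel is regular and $E$ is confining. The solution that is square integrable at the origin is
$$\Psi=r^\gamma\sum_{k\ge0}\Psi_kr^k,\qquad \Psi_k=\frac{k+\gamma+A_{-1}}{k(k+2\gamma)}\,(A_0\Psi_{k-1}+A_1\Psi_{k-2}), \tag{13}$$
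where $\Psi_{-1}=0$, $A_{-1}\Psi_0=\gamma\Psi_0$, and
$$A_{-1}=\begin{pmatrix}\kappa&u-w\\-u-w&-\kappa\end{pmatrix},\quad A_0=\begin{pmatrix}0&-E-M\\E-M&0\end{pmatrix},\quad A_1=\begin{pmatrix}-\varpi&a-b\\-a-b&\varpi\end{pmatrix}.$$
The series converges for all $r$, because the system has no other finite singular point. Choose $\Psi_0$ independent of $E$ and $\varpi$, with $0\le\theta(0)<\pi$. From $(F\partial_EG-G\partial_EF)'=|\Psi|^2$ we obtain $\partial_E\psi>0$.

In the outer barrier, $y_1y_2$ is strictly decreasing. If $y\in L^2$, this product is integrable and must therefore stay positive. Conversely, if it stays positive, Eq. (9) bounds $\int_{r_2}^\infty|y|^2dr$. Thus $E$ is an eigenvalue exactly when $y_1y_2>0$ on $[r_2,\infty)$. Since $y_1y_2$ vanishes at the origin, $E$ is *not* an eigenvalue if $D>0$ everywhere.

In a barrier, $\psi'<0$ at multiples of $\pi$ and $\psi'>0$ at odd multiples of $\pi/2$. The angle can leave a quadrant $(j\pi,j\pi+\pi/2)$, $j\in\mathbb Z$, but cannot enter one. It therefore ends in a quadrant $(\pi\mathcal N,\pi\mathcal N+\pi/2)$ with $\mathcal N=\mathcal N_\kappa(E)\in\frac12\mathbb Z$. The integer values correspond to eigenvalues.

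The function $\mathcal N_\kappa$ is nondecreasing. By continuity of $\psi$ in $E$ at a large fixed radius, it is locally constant at noninteger values and changes by at most $\frac12$ on either side of an eigenvalue. No integer is taken twice, because the eigenvalues are isolated. Hence the levels $E_{j\kappa}$ carry consecutive integer labels, and the exact quantum condition is
$$j\pi<\psi(r,E_{j\kappa})<j\pi+\frac\pi2\qquad\text{for all }r\ge r_2 . \tag{14}$$

For any $L\ge r_2$ we also have
$$\psi(L,E)<j\pi\ \Rightarrow\ E<E_{j\kappa},\qquad \psi(L,E)>j\pi+\frac\pi2\ \Rightarrow\ E>E_{j\kappa}. \tag{15}$$
Every confining $E\neq E_{j\kappa}$ passes one of these tests for large $L$. The series (13) therefore encloses each level to any accuracy. For $|a|<\Omega$ the strict inequalities persist under small changes of $\varpi$, so each $E_{j\kappa}$ is continuous in the frequency.

### 3.3 A uniform quantization rule

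Define the signed momentum and the action by
$$p=\operatorname{sgn}(Q)\sqrt{(Q^2-R^2)_+},\qquad I_\kappa(E)=\frac1\pi\int_0^\infty p\,dr . \tag{16}$$
To compare $I_\kappa$ with $\mathcal N_\kappa$, take a function $t(r)>0$ and write
$$y_1=\rho\,t^{1/2}\cos\chi,\qquad y_2=\rho\,t^{-1/2}\sin\chi,\qquad |\chi-\psi|<\frac\pi2. \tag{17}$$
With $g=t'/(2t)$, Eq. (8) gives
$$\chi'=t(Q-R)\cos^2\chi+t^{-1}(Q+R)\sin^2\chi+g\sin2\chi . \tag{18}$$

Let $K=1+2\max_{[r_1,r_2]}R\le C\Lambda^2$ and $\delta=1/(Kr_2^2)\le1$. Cut $[r_1,r_2]$ at the zero of $W$, at the isolated solutions of $(Q\pm\delta)^2=R^2$, and at the isolated critical points of $R^2/Q^2$. The functions $Q$ and $R^2$ are rational of bounded degree, so the number of pieces is bounded independently of $\kappa$ and $E$. The pieces are of two kinds.

*(i) Pieces with $|Q|\ge R+\delta$.* Take $t^2=(Q+R)/(Q-R)$, so that $\chi'=p+g\sin2\chi$. Here $t$ is monotone and $\delta/K\le t^2\le K/\delta$. Therefore $\int|g|\,dr\le\frac12\log(K/\delta)$, and $\psi$ changes by $\int p\,dr+O(\log\Lambda)$.

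*(ii) Pieces with $|Q|\le R+\delta$.* Here $-K\le Q-R\le\delta$ and $-\delta\le Q+R\le K$. The constant $t=\sqrt{K/\delta}$ gives $\chi'\le\sqrt{K\delta}=1/r_2$, and the constant $t=\sqrt{\delta/K}$ gives $\chi'\ge-1/r_2$. Thus $\psi$ changes by at most $1+\pi$ in either direction. Also $|p|\le1/r_2$, so $\int|p|\,dr\le1$.

A jump of $\tau$ adds at most $\pi/2$. In the inner barrier $y_1y_2<0$, so $\psi(r_1)=O(1)$. Finally, $|\psi(r_2)-\pi\mathcal N_\kappa|\le\pi$. Adding the contributions, we obtain
$$\boxed{\ |\mathcal N_\kappa(E)-I_\kappa(E)|\le C\log(2+|\kappa|+|E|).\ } \tag{19}$$
In particular, every level satisfies $I_\kappa(E_{j\kappa})=j+O(\log\Lambda)$. No assumption on the turning points was needed.

For fixed $\kappa$ and $|a|<\Omega$, we have $|p|\le C|E|$ on $[r_1,r_2]$ at large $|E|$. Substituting $r=|E|x$ and using dominated convergence gives
$$\mathcal N_\kappa(E)\sim\pm\frac{E^2}{\pi}\int_0^{1/(\Omega\pm a)}\sqrt{(1\mp ax)^2-\Omega^2x^2}\,dx,\qquad E\to\pm\infty. \tag{20}$$
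Every integer $j$ then occurs.

## 4 The spectrum of the full Hamiltonian

We now superpose the channels. Let $N_\kappa$ be the number of eigenvalues of $h_\kappa$ in a fixed interval $[E_1,E_2]$ of confining energies. By Eq. (19), as $\kappa\to+\infty$,
$$N_\kappa=I_\kappa(E_2)-I_\kappa(E_1)+O(\log\kappa).$$

### 4.1 The dense point spectrum

Assume $a>0$ and $|b|\le a\le\Omega$. Put $\nu=\sqrt{\Omega^2-a^2}$ and $q=E-V$, with $E\in[E_1,E_2]$ and $\kappa$ large and positive.

For $r\le c\sqrt\kappa$, we have $R\ge\kappa/(2r)$, while Eq. (7) gives $|Q|\le C(r+1/r)$. This region is a barrier if $c$ is small. If $a<\Omega$, the region $r\ge C\sqrt\kappa$ is also a barrier, since there $R\ge\Omega r-\kappa/r-O(1)$ and $|Q|\le ar+O(1)$. If $a=\Omega$, the region $r\geq C\kappa$ is a barrier by Eq. (12).

Between these barriers, $q<0$, $|q|$ is comparable with $r$, and
$$q^2-R^2=P+O(1),\qquad P=2\kappa\varpi-\nu^2r^2-\frac{\kappa^2}{r^2}-2\beta r . \tag{21}$$

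We must control the term $\tau'$ in $Q$. Where $R\ge|q|/2$, Eq. (7) gives $|q\tau'|\le C$. Then $Q<0$ and $Q^2-R^2=P+O(1)$.

Where $R<|q|/2$, we have $|p+\sqrt{q^2-R^2}|\le C|\tau'|$. Indeed, $p$ is uniformly Lipschitz in $Q$ for $|Q-q|\le|q|/4$, and otherwise both terms are $O(|Q-q|)$. By Eq. (7), this error has a bounded integral. Therefore
$$\mathcal J(-C)-C\le-\pi I_\kappa(E)\le\mathcal J(C)+C,\qquad \mathcal J(z)=\int_0^\infty\sqrt{(P+z)_+}\,dr. \tag{22}$$
Here the barriers are taken far enough apart to enclose the support of the last integrand.

For $\nu>0$, substitute $r=\sqrt\kappa\,x$ and set $\varepsilon=\beta/\sqrt\kappa$. Then $P=\kappa(2\varpi-U_\varepsilon)$, where
$$U_\varepsilon=\nu^2x^2+x^{-2}+2\varepsilon x,\qquad \min U_\varepsilon=2\nu+\frac{2\varepsilon}{\sqrt\nu}+O(\varepsilon^2).$$
Since $U_\varepsilon''>0$, the equation $U_\varepsilon=\min U_\varepsilon+\xi^2$ defines a smooth increasing change of variable $x=X(\xi,\varepsilon)$, with $\partial_\xi X(0,0)=1/(2\nu)$. Writing $e=(2\varpi+z/\kappa-\min U_\varepsilon)_+$, we get
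$$\mathcal J(z)=\kappa e\int_{-1}^1\sqrt{1-v^2}\;\partial_\xi X(v\sqrt e,\varepsilon)\,dv . \tag{23}$$

*The case $a=|b|$.* Now $\nu=\varpi$ and $e=2(-\varepsilon)_+/\sqrt\varpi+O(1/\kappa)$. Terms odd in $v$ cancel, so the integral in Eq. (23) is $\pi/(4\varpi)+O(\kappa^{-1/2})$. Hence
$$I_\kappa(E)=-\frac{a\,(E_c-E)_+}{2\varpi^{3/2}}\sqrt\kappa+O(1). \tag{24}$$

*The case $|b|<a<\Omega$.* Now $e\to2(\varpi-\nu)>0$, so $\mathcal J/\kappa$ is smooth in $(\varepsilon,z/\kappa)$ near zero. Taylor's formula gives
$$\mathcal J=\kappa\mathcal J_0-\beta\sqrt\kappa\,T+O(1),\qquad T=\int_{x_-}^{x_+}\frac{x\,dx}{\sqrt{2\varpi-U_0}},$$
where $\mathcal J_0$ is independent of $E$. With $d=\sqrt{a^2-b^2}$, the turning points are $x_\pm^2=1/(\varpi\mp d)$. Substitute $x^2=x_+^2(1-\bar k^2\sin^2v)$, with $\bar k^2=2d/(\varpi+d)$. This yields $T=x_+\mathbf E(\bar k)/\nu$, where $\mathbf E$ is the complete elliptic integral of the second kind. Thus
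$$\boxed{\ N_\kappa=\frac{a\,\mathbf E(\bar k)}{\pi(\varpi-d)\sqrt{\varpi+d}}\,(E_2-E_1)\sqrt\kappa+O(\log\kappa).\ } \tag{25}$$
By Eq. (24), this formula also holds for $a=|b|$, provided $E_2\le E_c$.

*The case $a=\Omega$.* Now $\nu=0$ and $E_1>E_c$. Dropping $\kappa^2/r^2$ from $P$ changes the integrand of $\mathcal J$ by at most $\min(C\sqrt\kappa,\kappa/r)$, and only for $r\le C\kappa$. The remaining integral is $(2\kappa\varpi+z)^{3/2}/(3\beta)$. Therefore
$$\boxed{\ N_\kappa=\frac{(2\varpi\kappa)^{3/2}}{3\pi a}\Big(\frac1{E_1-E_c}-\frac1{E_2-E_c}\Big)+O(\kappa\log\kappa).\ } \tag{26}$$

In all three cases $N_\kappa\to\infty$ whenever $E_1<E_2$ lie in the stated range. The eigenvalues of $H$ are therefore dense in that range.

### 4.2 The discrete spectrum

Assume $-|b|<a\le|b|$, and put $M_b=M\operatorname{sgn}b$. Fix any $E_0$, subject to $E_0>E_c=-M_b$ if $a=|b|$. Let $E\ge E_0$ and $|\kappa|\ge\kappa_0$, with $\kappa_0$ large.

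We have $\sqrt{b^2r^2+W^2}\ge c(r+|\kappa|/r)$, and $R$ differs from this square root by at most $|M|+|w|/r$. Equation (7) then gives $Q=E-ar+O(1/r)$. Since $a>-|b|$,
$$R-Q\ge c\,(r+|\kappa|/r)-E. \tag{27}$$

Moreover, $R+Q>0$ everywhere. For $a<|b|$, the same argument gives $R+Q\ge c(r+|\kappa|/r)+E_0$. For $a=|b|$, the inequality $R\ge|\mu|$ gives $R+Q\ge E_0-E_c-C/r$. This is positive beyond a fixed radius, and inside that radius $R\ge c|\kappa|/r$ suffices.

Consequently $D>0$ everywhere once $|\kappa|\ge C(1+E^2)$. Only finitely many channels have eigenvalues in $[E_0,E]$, so the spectrum of $H$ is discrete there.

We next count the number $N(E)$ of these eigenvalues as $E\to+\infty$. For $|\kappa|\ge\kappa_0$ we have $I_\kappa(E_0)=0$. By Eq. (27), $p$ is supported in $c/E\le r\le CE$. On that interval,
$$p=\sqrt{\big(Z-W^2+O(E/r)\big)_+},\qquad Z=(E-ar)^2-(M+br)^2,$$
uniformly in $\kappa$. At fixed $r$, the values of $W$ form a lattice of spacing $1/(\alpha r)$. Comparing the sum of a unimodal function with its integral gives
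$$\sum_\kappa\sqrt{(z-W^2)_+}=\frac\pi2\alpha r z_++O(\sqrt{z_+}).$$
We apply this with $z=Z\pm CE/r$ and integrate over $r$, obtaining
$$\sum_{|\kappa|\ge\kappa_0}I_\kappa(E)=\frac\alpha2\int_0^\infty rZ_+\,dr+O(E^2).$$
Only $O(E^2)$ channels contribute, so the errors in Eq. (19) add up to $O(E^2\log E)$.

Each regular channel with $|\kappa|<\kappa_0$ contributes $O(E^2)$, by Eq. (20). The same bound holds in an exceptional channel, as follows. Its zero-energy solutions are $O(r^{\zeta-1/2})$ at the origin for some $\zeta>0$. Cut the half-line at $r_a=cE^{-1/(2\zeta)}$ and $r_b=CE$. This is a finite-rank change of the resolvent, so it alters the count by $O(1)$.

Test spinors in either outer piece satisfy $\|h_\kappa\Psi\|\ge2E\|\Psi\|$. Near the origin, variation of constants gives $\|\Psi\|\le Cr_a^{2\zeta}\|h_\kappa\Psi\|$. Near infinity, we use Eqs. (10) and (11) at zero energy. Each outer piece therefore has at most two levels in $[-E,E]$. On the middle piece $|\theta'|\le E+|V|+R$, which allows only $O(E^2)$ levels.

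Finally, $Z=[E-M_b-(a+|b|)r]\,[E+M_b+(|b|-a)r]$. Integration gives
$$\boxed{\ N(E)=\frac{\alpha(E-M_b)^3\big[(a+3|b|)E+(3a+|b|)M_b\big]}{24\,(a+|b|)^3}+O(E^2\log E).\ } \tag{28}$$

### 4.3 The absolutely continuous spectrum

Let $a>\Omega$, or let $a=\Omega$ and $E<E_c$. Fix any channel and such an energy. By Eq. (11), $D\le-c$ at large $r$. We use Eq. (17) with $t^2=(Q+R)/(Q-R)$, so that
$$\chi'=p+g\sin2\chi,\qquad(\log\rho)'=-g\cos2\chi .$$
Both $p$ and $t$ have convergent expansions in powers of $r^{-1/2}$ at infinity, with $|p|\ge c\sqrt r$ and $g=O(1/r)$. In the identity
$$g\cos2\chi=\Big(\frac{g\sin2\chi}{2p}\Big)'-\Big(\frac g{2p}\Big)'\sin2\chi-\frac{g^2}{p}\sin2\chi\cos2\chi,$$
the last two terms are $O(r^{-5/2})$. Hence $\rho$ has a finite nonzero limit $\rho_\infty$ for every nontrivial real solution.

On an interval in which $\chi$ changes by $\pi$, the functions $p$ and $t$ change by factors $1+o(1)$, and $\chi'=p(1+o(1))$. Summing over these intervals from a large radius $r_0$ gives
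$$\int_{r_0}^L|\Psi|^2dr\sim\frac{\rho_\infty^2}{2}\int_{r_0}^L(t+t^{-1})\,dr,\qquad L\to\infty .$$
Thus no solution is *subordinate*, that is, negligible in this norm compared with another solution.

The subordinacy theorem states the following [17,18]. If no subordinate solution exists at infinity for any energy in an open interval, then every self-adjoint realization has purely absolutely continuous spectrum filling that interval. It applies to every $h_\kappa$, and hence to $H$.

Combining Secs. 3.1 and 4.1–4.3, we have proved the classification below.

**Table 1.** Spectrum of $H$ for $a\ge0$ and $(a,b)\ne(0,0)$, with $\Omega=\sqrt{b^2+M^2\omega^2}$ and $E_c=-bM/a$. It holds for every frequency, every $\alpha$ and all Coulomb couplings. For $a<0$, replace $a$ by $|a|$ in the first column and exchange the two sides of $E_c$.

| Couplings | Spectrum |
|---|---|
| $a<\lvert b\rvert$ | Discrete |
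| $a=\lvert b\rvert$ | Pure point: dense in $(-\infty,E_c]$, discrete in $(E_c,\infty)$ |
| $\lvert b\rvert<a<\Omega$ | Pure point, dense in $\mathbb R$ |
| $a=\Omega$ | All of $\mathbb R$: purely absolutely continuous in $(-\infty,E_c)$, dense pure point in $[E_c,\infty)$ |
| $a>\Omega$ | All of $\mathbb R$, purely absolutely continuous |

In particular, the bound states form a complete basis if and only if $a^2<b^2+M^2\omega^2$. At equality, $E_c$ is a mobility edge.

## 5 Particular cases

### 5.1 The spin and pseudospin limits

Let $V=\eta_Lr+\eta_C/r$ with $\eta_L\neq0$, and let $S=\pm V$. The upper sign refers to spin symmetry. All channels are regular, and $E_c=\mp M$. By Table 1, the bound states are complete for every $\omega>0$.

Take $\eta_L>0$, since the other sign follows by reflection. The levels are dense below $\mp M$. In any bounded part of that half-line, Eqs. (19) and (24) give
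$$E_{j\kappa}=\mp M+\frac{2(M\omega)^{3/2}}{\eta_L\sqrt\kappa}\,\big(j+O(\log\kappa)\big),\qquad\kappa\to+\infty. \tag{29}$$
Above $\mp M$ the spectrum is discrete, with
$$N(E)=\frac{\alpha\,(E\mp M)^3(E\pm M)}{48\,\eta_L^2}+O(E^2\log E). \tag{30}$$
In the three-dimensional problem without an oscillator, the corresponding half-line is absolutely continuous [10]. Here it is pure point at arbitrarily small frequency.

### 5.2 The polynomial states

We now locate the truncated solutions within this spectrum, for any $\eta_C$ and either sign of $\eta_L$. Put $\lambda=E\pm M$ and $l=|\kappa\mp\frac12|$. Let $Y=F$ in the spin limit and $Y=G$ in the pseudospin limit. For $\lambda\ne0$,
$$-Y''+\Big[\frac{l^2-1/4}{r^2}+\varpi^2r^2+2\lambda V\Big]Y=\big[E^2-M^2+\varpi(2\kappa\pm1)\big]Y .$$
As in Ref. [3], set $x=\sqrt\varpi\,r$, $\xi_L=2\lambda\eta_L\varpi^{-3/2}$ and $\xi_C=2\lambda\eta_C\varpi^{-1/2}$. The substitution $Y=x^{l+1/2}e^{-(x^2+\xi_Lx)/2}\sum_k v_kx^k$ gives
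$$(k+1)(k+2l+1)v_{k+1}-\xi_L\big(k+l+\tfrac12\big)v_k+2(n-k+1)v_{k-1}=\xi_Cv_k, \tag{31}$$
where
$$n=\frac{E^2-M^2}{2\varpi}+\frac{\eta_L^2\lambda^2}{2\varpi^3}+\kappa\pm\frac12-l-1 . \tag{32}$$
Truncation at $n=0$ gives $\varpi=-\eta_L(2l+1)/(2\eta_C)$, the condition of Ref. [3].

We use a known property of this recurrence [8,19], with its short proof. Fix $\xi_L$ and an integer $n\ge0$, and regard $\xi_C$ as the eigenvalue. Equation (31) for $0\le k\le n$, with $v_{n+1}=0$, defines a tridiagonal matrix with positive off-diagonal products. It has $n+1$ distinct real eigenvalues, each giving a polynomial with at most $n$ positive zeros.

By Sturm comparison, normalizable regular solutions with different $\xi_C$ have different numbers of nodes. The polynomials therefore account for all node numbers $0,\dots,n$. It follows that a bound state is polynomial whenever its value of $n$ is an integer at least as large as its number of nodes.

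At each zero of $Y$ we have $\theta'=\lambda$, so all these zeros are crossed in the same direction. By Eq. (14), the level $E_{j\kappa}$ then has at most $|j|+2$ nodes.

Let $n_j(\omega)$ be the value of Eq. (32) on this level. It is continuous in $\omega$, by Sec. 3.2. Define $\vartheta\in(0,\pi)$ by $\cot\vartheta=\eta_L/\varpi$. As $j\to+\infty$, Eqs. (20) and (32) give
$$j\sim\frac{\vartheta-\sin\vartheta\cos\vartheta}{2\pi\varpi\sin^2\vartheta}\,E_{j\kappa}^2,\qquad \frac{n_j(\omega)}{j}\to\frac{\pi}{\vartheta-\sin\vartheta\cos\vartheta}. \tag{33}$$
The last limit exceeds one and is strictly monotone in $\omega$.

Take any $0<\omega_1<\omega_2$. For large $j$, both $n_j(\omega_1)$ and $n_j(\omega_2)$ exceed $j+2$, and they differ by more than one. At some intermediate frequency, $n_j$ is therefore an integer larger than $j+2$. There $\lambda\ne0$, because $\lambda=0$ would give $n\le0$. The state is thus polynomial.

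We conclude that **in every channel, the frequencies admitting a polynomial bound state are dense in $(0,\infty)$.** The sign condition $\eta_L/\eta_C<0$, required at degree zero, is not needed in general.

### 5.3 Vanishing linear terms

Table 1 leaves out only $a=b=0$. Here the spectrum is pure point by Sec. 3.1. Let $h^0_\kappa$ be the oscillator without potentials. For large $|\kappa|$,
$$\|h^0_\kappa\Psi\|^2\ge\int(W^2-|W'|)|\Psi|^2dr\ge|\kappa|\,\|\Psi/r\|^2-C\|\Psi\|^2 .$$
The second inequality follows by treating $\varpi r^2\le|\kappa|/4$ and its complement separately. Hence the resolvents of $h_\kappa$ and $h^0_\kappa$ differ in norm by $O(|\kappa|^{-1/2})$.

For $\kappa>0$, the levels of $h^0_\kappa$ are the familiar values $M$ and $\pm\sqrt{M^2+4\varpi k}$, $k\ge1$. For $\kappa\to-\infty$, its levels leave every bounded interval. These values therefore make up the essential spectrum of $H$.

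### 5.4 A massless particle in a magnetic field

For $M=0$, $S=0$ and $\alpha=1$, Eq. (3) describes a massless particle in a uniform field $B=2\varpi$. Table 1 shows that the point spectrum found in Ref. [12] for $V=ar$, $0<|a|<B/2$, is dense in the whole real line. Equations (25) and (26) give the level density up to and including the critical slope.

## 6 Conclusion

We have determined the nature of the spectrum of the 2D Dirac oscillator around a cosmic string for all Cornell vector and scalar potentials and all frequencies. It changes at two thresholds, $|a|=|b|$ and $a^2=b^2+M^2\omega^2$. Neither depends on the Coulomb terms or on the deficit angle. The string rescales the angular momenta and multiplies the total level count by $\alpha$.

We do not obtain closed forms for general individual levels. In the regular channels they are fixed by the exact condition (14), enclosed by Eq. (15), and located by the uniform rule (19).

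The spin and pseudospin limits lie on the first threshold, where a half-line is densely filled with bound states. This feature cannot be seen in any single partial wave. Our proofs use rotational symmetry, and we leave open whether the dense point spectrum survives when that symmetry is broken.
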